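# A short proof that types in NIP theories have maximal stable quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krupiński and Portillo proved that, in an NIP theory, an invariant type over a sufficiently saturated model has a finest equivalence relation that has stable quotient and is relatively type-definable over a small set. We give a short proof based on minimizing a VC-dimension. It applies to any complete type over any parameter set and needs at most $(|T|+|x|)^+$ parameters. It therefore removes both the invariance hypothesis and the extra saturation hypothesis.

## 1. Introduction

Let $T$ be a complete theory in a language $L$, and let $|T|$ be the number of $L$-formulas. We work in a monster model $\mathfrak U$ that is $\kappa'$-saturated and strongly $\kappa'$-homogeneous for a strong limit cardinal $\kappa'>|T|$. All parameter sets and tuples have size less than $\kappa'$. We write $[c]_E$ for the $E$-class of $c$.

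Let $E$ be an equivalence relation on $X$, both type-definable over $C$. Following [HP], we call $X/E$ *stable* if, for every $C$-indiscernible sequence $(e_k,b_k)_{k<\omega}$ with $e_k\in X/E$, the pairs $(e_1,b_0)$ and $(e_0,b_1)$ have the same type over $C$. This means that they are conjugate under $\operatorname{Aut}(\mathfrak U/C)$.

### Previous results

Shelah [S] proved that a type-definable group in an NIP theory has a smallest type-definable subgroup of bounded index. Haskel and Pillay [HP] proved that it has a smallest type-definable subgroup with stable quotient. Krupiński and Portillo obtained a counterpart for types. In their setting, $\mathfrak C\prec\mathfrak U$ is $\kappa$-saturated for a strong limit cardinal $\kappa>|T|$, and *small* means of size less than $\kappa$.

**Theorem** ([KP, Theorem 3.7]). *Assume NIP. Let $p\in S_x(\mathfrak C)$ be $A$-invariant, and suppose that*
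$$\kappa\ \ge\ \beth_{(\beth_2(|x|+|T|+|A|))^+}.$$
*Among the equivalence relations on $p(\mathfrak U)$ that have stable quotient and are relatively type-definable over a small subset of $\mathfrak C$, there is a finest one.*

The only earlier proof I know is the one in [KP], also presented in [P, Chapter 4]. Both sources leave open whether invariance can be dropped and whether the lower bound on $\kappa$ can be removed.

### New results

**Theorem A.** *Assume NIP. Let $C$ be any parameter set, let $p\in S_x(C)$, and put $\lambda=|T|+|x|$. Every $C$-type-definable equivalence relation on $p(\mathfrak U)$ with stable quotient is defined, relative to $p(\mathfrak U)$, by at most $\lambda^+$ formulas over $C$.*

**Theorem B.** *Under the same hypotheses, there is a finest $C$-type-definable equivalence relation $E^{st}$ on $p(\mathfrak U)$ with stable quotient, and it is relatively type-definable over a subset of $C$ of size at most $\lambda^+$.*

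For $C=\mathfrak C$, Theorem B gives the Krupiński–Portillo theorem for every $p\in S_x(\mathfrak C)$, invariant or not, as soon as $\lambda^+<\kappa$. This inequality follows from their bound on $\kappa$. It also holds without that bound, because $\kappa$ is a strong limit and $x$ is small. So both questions have positive answers.

### Comparison with the earlier proof

The proof in [KP] transfers stability to a small model by means of strong heirs. It establishes a chain condition using the relatively type-definable subsets of the automorphism group from [HKP]. It then uses two Erdős–Rado extractions, stretches an indiscernible sequence, and applies the chain condition twice.

None of these steps is needed here. The type and its base stay fixed, and Theorem A is proved from the definitions by compactness, the pigeonhole principle and one application of Ramsey's theorem. The argument has two independent halves.

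- **NIP** gives a relation $G$ such that any refinement of $G$ by $\lambda^+$ formulas contains a refinement of $G$ by only $\lambda$ formulas (Lemma 3).
- **Stability** shows that this is impossible if the first refinement is reached by $\lambda^+$ strict steps (Lemma 4).

Some of the ideas have known antecedents. Lemma 1 is a standard argument, also used in [KP, Proposition 2.6]. The doubling step in Lemma 3 descends from the Baldwin–Saxl argument [BS]. Lemma 4 is a version of the stable chain condition; compare the last remark of [HP]. For invariant types, the reformulation of the problem as in Theorem B appears in [KP, Proposition 2.11], where it is credited to the referee.

## 2. Two compactness lemmas

Fix $p\in S_x(C)$ and put $P=p(\mathfrak U)$ and $\lambda=|T|+|x|$. Fix a point $a\in P$ and a $C$-type-definable equivalence relation $F$ on $P$. Up to renaming the finite tuple $z$, there are at most $\lambda$ $L$-formulas $\varphi(x,z)$.

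Let $\mathcal E$ be the set of $C$-type-definable equivalence relations on $P$ that contain $F$. For $E\in\mathcal E$, let $\|E\|$ be the least number of $L(C)$-formulas needed to define $E$ relative to $P$. The family $\mathcal E$ is closed under intersections, and $\|\bigcap_i E_i\|\le\sum_i\|E_i\|$.

**Lemma 1.** *If $c\in P$ and $D\supseteq[c]_F$ is definable with arbitrary parameters, then $[c]_E\subseteq D$ for some $E\in\mathcal E$ with $\|E\|\le\aleph_0$. Consequently, $F$ is the intersection of all $E\in\mathcal E$ with $\|E\|\le\aleph_0$.*

*Proof.* Let $\pi$ be the set of $L(C)$-formulas that hold on $F$. By compactness, choose $\theta_0\in\pi$ with $\theta_0(c,\mathfrak U)\subseteq D$. Then choose $\theta_{n+1}\in\pi$ successively so that
$$\theta_{n+1}(u,v)\wedge\theta_{n+1}(v,w)\ \vdash\ \theta_n(u,w)\wedge\theta_n(w,u).$$
The relation $E$ defined on $P$ by $\bigwedge_n\theta_n$ contains $F$, so it is reflexive. The displayed implications make it transitive and, taking $w=v$, symmetric. Clearly $[c]_E\subseteq D$.

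For the last assertion, given $(c,d)\in P^2\setminus F$, apply this to a definable $D\supseteq[c]_F$ that omits $d$. ∎

The next lemma is the only place where the completeness of $p$ is used.

**Lemma 2.** *Let $H,K\in\mathcal E$ with $H\not\subseteq K$. There is a type-definable set $Z\subseteq P\setminus[a]_K$ that is a union of $K$-classes and meets every $H$-class.*

*Proof.* Let $q$ be the type over $C$ of a pair in $H\setminus K$. No realization of $q$ has both coordinates in $[a]_K$. By compactness, there is a definable $D\supseteq[a]_K$ such that no realization of $q$ has both coordinates in $D$.

Since $p$ is complete, every point of $P$ is the first coordinate of a realization of $q$. The second coordinate lies in the same $H$-class. Hence no $H$-class is contained in $D$.

Let $Z$ be the union of the $K$-classes that meet $P\setminus D$. It meets every $H$-class and is disjoint from $[a]_K$. It is type-definable, being a projection of a type-definable set. ∎

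## 3. The use of NIP

**Lemma 3.** *Assume NIP. There is $G\in\mathcal E$ with $\|G\|\le\lambda^+$ and the following property. For every $K\in\mathcal E$ with $K\subseteq G$ and $\|K\|\le\lambda^+$, there is $E\in\mathcal E$ with $\|E\|\le\lambda$ and $G\cap E\subseteq K$.*

*Proof.* For an $L$-formula $\varphi(x,z)$ and $K\in\mathcal E$, let $r_\varphi(K)$ be the largest $n\ge0$ for which there are tuples $b_1,\dots,b_n$ in $\mathfrak U$ and points $c_s\in[a]_K$, indexed by $s\subseteq\{1,\dots,n\}$, such that
$$\models\varphi(u,b_j)\iff j\in s\qquad\text{for all $s$, all $j$, and all }u\in[c_s]_F. \tag{1}$$
This is a dual VC-dimension with $F$-classes in place of points. It is finite by NIP, and it cannot increase when $K$ shrinks.

For each $\varphi$, choose a relation minimizing $r_\varphi$ among the $K\in\mathcal E$ with $\|K\|\le\lambda^+$. Let $G$ be the intersection of the chosen relations. Then $\|G\|\le\lambda^+$, and $G$ attains all these minima at once.

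Let $K$ be as in the statement. Then $r_\varphi(K)=r_\varphi(G)$ for every $\varphi$. For each $\varphi$, fix witnesses $(b_j),(c_s)$ for $r_\varphi(K)$. These involve at most $\lambda$ classes $[c_s]_F$ altogether. Applying Lemma 1 to each class and intersecting, we obtain $E\in\mathcal E$ with $\|E\|\le\lambda$ such that, for all the fixed witnesses,
$$\text{the equivalence in (1) holds for every }u\in[c_s]_E. \tag{2}$$

Suppose that $G\cap E\not\subseteq K$, and take $Z$ from Lemma 2 with $H=G\cap E$. By compactness, some formula $\varphi(x,b)$ is true on $Z$ and false on $[a]_K$. Consider the fixed witnesses for this $\varphi$, with $n=r_\varphi(K)$. Put $b_{n+1}=b$, and for each $s\subseteq\{1,\dots,n\}$ choose
$$c_{s\cup\{n+1\}}\in Z\cap[c_s]_{G\cap E}.$$

All the old and new points lie in $[a]_G$. They satisfy (1) for $j\le n$ by (2). They satisfy it for $j=n+1$ because the $F$-classes of the old points lie in $[a]_K$, while those of the new points lie in $Z$. Hence $r_\varphi(G)\ge n+1>r_\varphi(K)$, a contradiction. ∎

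## 4. The use of stability

**Lemma 4.** *Assume that $P/F$ is stable. Let $(G_i)_{i<\lambda^+}$ be a strictly decreasing chain in $\mathcal E$, and let $E\in\mathcal E$ with $\|E\|\le\lambda$. Then $G_0\cap E\not\subseteq\bigcap_{i<\lambda^+}G_i$.*

*Proof.* Suppose that $G_0\cap E\subseteq G_i$ for all $i$. Let $\Delta$ be a set of at most $\lambda$ formulas over $C$, closed under finite conjunctions, that defines $E$ relative to $P$. Let $Z_i$ be given by Lemma 2 for $H=G_i$ and $K=G_{i+1}$.

*Step 1: separating formulas.* No point of $[a]_{G_{i+1}}$ is $E$-related to a point of $Z_i\cap[a]_{G_0}$. Indeed, such a pair would lie in $G_0\cap E\subseteq G_{i+1}$, whereas $Z_i$ is disjoint from $[a]_{G_{i+1}}$. By compactness, there are $\delta_i\in\Delta$, an $L$-formula $\alpha_i(x,z)$ and a finite tuple $b_i$ such that
$$\alpha_i(x,b_i)\text{ holds on }[a]_{G_{i+1}}\quad\text{and}\quad\beta_i(y,b_i)\text{ holds on }Z_i\cap[a]_{G_0}, \tag{3}$$
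where $\beta_i$ is the $L(C)$-formula
$$\beta_i(y,z):=\neg\exists x\,\big(\alpha_i(x,z)\wedge\delta_i(x,y)\big).$$
There are at most $\lambda$ possible pairs $(\alpha_i,\delta_i)$. So $(\alpha_i,\delta_i,\beta_i)$ takes a constant value $(\alpha,\delta,\beta)$ on a set $I\subseteq\lambda^+$ of order type $\omega$.

*Step 2: an order pattern.* We claim that for each $k\in I$ there is a point
$$c_k\in[a]_{G_k}\cap\bigcap_{l\in I,\ l\ge k}Z_l .$$
By compactness, it suffices to treat finitely many indices $k\le l_1<\dots<l_m$. Start at $a$, and for $t=1,\dots,m$ move within the current $G_{l_t}$-class to a point of $Z_{l_t}$. This is possible because $Z_{l_t}$ meets every such class. No move leaves $[a]_{G_k}$, since $G_{l_t}\subseteq G_k$. For $s<t$, the $t$-th move does not leave $Z_{l_s}$, since $Z_{l_s}$ is a union of $G_{l_s+1}$-classes and $G_{l_t}\subseteq G_{l_s+1}$. This proves the claim.

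If $l<k$, then $c_k\in[a]_{G_{l+1}}$. So (3) gives, for $k,l\in I$,
$$\models\alpha(c_k,b_l)\ \text{ if }l<k,\qquad\models\beta(c_k,b_l)\ \text{ if }l\ge k.$$

*Step 3: the contradiction.* By Ramsey's theorem and compactness, there is a $C$-indiscernible sequence $(c'_k,b'_k)_{k<\omega}$ with $c'_k\in P$ and
$$\models\alpha(c'_1,b'_0)\wedge\beta(c'_0,b'_1).$$
Since $P/F$ is stable, some $\sigma\in\operatorname{Aut}(\mathfrak U/C)$ sends $([c'_1]_F,b'_0)$ to $([c'_0]_F,b'_1)$. Then $\alpha(\sigma(c'_1),b'_1)$ holds. So does $\delta(\sigma(c'_1),c'_0)$, because $F\subseteq E$. This contradicts $\beta(c'_0,b'_1)$. ∎

## 5. Proofs of the theorems

*Proof of Theorem A.* Let $F$ be the given relation, and suppose that $\|F\|>\lambda^+$. Any $H\in\mathcal E$ with $\|H\|\le\lambda^+$ then differs from $F$. By Lemma 1, it can be made strictly smaller by intersecting it with a countably defined member of $\mathcal E$.

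Let $G_0=G$ be given by Lemma 3. Take such a step at each successor stage, and take intersections at limit stages. This gives a strictly decreasing chain $(G_i)_{i<\lambda^+}$ in $\mathcal E$. Only countably many formulas are added at each step, so every $G_i$, and also $K=\bigcap_iG_i$, is relatively defined by at most $\lambda^+$ formulas.

By Lemma 3, $G_0\cap E\subseteq K$ for some $E\in\mathcal E$ with $\|E\|\le\lambda$. This contradicts Lemma 4. ∎

For Theorem B we use one basic fact. It holds in every theory and is used in the same way in [KP].

**Fact** ([HP, Remark 1.4]; for a proof see [P, Appendix A]). *Stability of hyperdefinable sets is preserved under possibly infinite Cartesian products and under passing to type-definable subsets.*

*Proof of Theorem B.* Let $(E_i)_{i\in J}$ list all $C$-type-definable equivalence relations on $P$ with stable quotient. The list includes $P^2$, and $|J|\le2^{|C|+\lambda}<\kappa'$. Put $E^{st}=\bigcap_{i\in J}E_i$, which is type-definable over $C$.

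The diagonal map identifies $P/E^{st}$ with a $C$-type-definable subset of $\prod_{i\in J}P/E_i$. So $P/E^{st}$ is stable by the Fact, and $E^{st}$ is the finest relation in the list. By Theorem A, it is relatively defined by at most $\lambda^+$ formulas over $C$. These involve at most $\lambda^+$ parameters. ∎

**Remark.** The number of formulas in Theorem A cannot in general be less than $\lambda$: consider equality on the type of $\lambda$ distinct elements in the theory of an infinite set. This paper does not decide whether $\lambda^+$ can be lowered to $\lambda$. Nor does it decide whether, for an $A$-invariant type, $E^{st}$ is relatively type-definable over $A$ itself [KP, Question 3.8].
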